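\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\def\P{{\bf P}}
\def\cF{\mathscr{F}}
\def\cG{\mathscr{G}}
\def\cL{\mathscr{L}}
\def\cO{\mathscr{O}}
\def\lra{\longrightarrow}
\def\isom{\simeq}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[lemm]{Conjecture}

\begin{document}

\title[On the Kazhdan--Polishchuk scheme]{A short proof of Debarre's theorem on the Kazhdan--Polishchuk scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazhdan and Polishchuk attach a projective scheme to each stable bundle of rank $2$ and degree $2g-1$ on a complex curve of genus $g\ge 2$. Debarre proved that it is an irreducible normal local complete intersection of dimension $g$. We give a short proof, based on Clifford's inequality and an induction on Quot schemes.
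\end{abstract}

\maketitle

\section{The conjecture}\label{s1}

This note gives a new proof of the known part of a conjecture of Kazhdan and Polishchuk (\cite[Conjecture~3.6]{bk}, \cite[Conjecture~B]{kp}). Throughout, $C$ is a smooth connected projective complex curve of genus $g\ge2$, and $E$ is a stable vector bundle on $C$ with rank $2$ and degree $2g-1$. The conjecture concerns the space
$$\cF_E\coloneqq\{([L],s)\mid [L]\in\Pic^0(C),\ s\in\P(H^0(C,E\otimes L))\},$$
whose scheme structure is recalled in Section~\ref{s22}.

\begin{conj}\label{conj}
The scheme $\cF_E$ is irreducible of dimension $g$, and its singularities are rational.
\end{conj}

Kazhdan and Polishchuk proved this in genus $2$ and for nonhyperelliptic curves of genus $3$. We do not address the rationality of the singularities. Our subject is the following result, which holds for all $C$ and $E$ (\cite[Theorem~2]{deb}).

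\begin{theo}[Debarre]\label{mth}
The scheme $\cF_E$ is an irreducible normal local complete intersection of dimension $g$.
\end{theo}

The proof in \cite{deb} bounds the dimensions of the Brill--Noether loci of $E$ in $\Pic^0(C)$. It relies on a theorem of Raynaud (\cite[Proposition~1.6.2]{ray}), on two results of Brivio and Verra (\cite[Proposition~3.4.1 and Theorem~3.5.1]{bv}), on several facts about subvarieties of abelian varieties, and on a normality criterion (\cite[Lemma~4.9]{kp}). We use none of these. We work instead with the Quot schemes $Q_d$ of degree $d$ invertible subsheaves of $E$, of which $\cF_E$ is the case $d=0$. Besides general facts of algebraic geometry, we need only the infinitesimal theory of Quot schemes, Clifford's inequality, and the rigidity lemma. The bounds on the Brill--Noether loci come out at the end (Corollary~\ref{cor}).

The main step is the inequality $\dim(Q_d)\le g-1-d$ for $1\le d\le g$ (Proposition~\ref{key}). The corresponding bound for the image of $Q_d$ in $\Pic^d(C)$ is the first of the two results of Brivio and Verra. They relate it to Martens' theorem and to the finiteness of the set of subbundles of degree $g-1$, which is due to Lange and Narasimhan (\cite{ln}). We prove the inequality from scratch, by observing that a larger family would contain line bundles $A(-p)$ with $A$ fixed and $p$ moving, and that Clifford's inequality forbids this.

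Some of the devices we use have appeared before. Mukai and Sakai (\cite{ms}) applied the rigidity lemma to complete families of subbundles. Popa (\cite{po}) and Popa and Roth (\cite{pr}) estimated dimensions of Quot schemes by induction on the degree, through the locus of nonsaturated subsheaves. Obstruction spaces are used to locate the singularities of $\cF_E$ in \cite[Section~4]{kp}, and Lemma~\ref{cliff}(a) below is the last step in the proof of \cite[Lemma~9]{deb}.

\section{Properties of the schemes $Q_d$ and $\cF_E$}\label{s2}

\subsection{Quot schemes}\label{s21}
Let $Q_d$ be the projective Quot scheme whose points are the invertible subsheaves $M\subseteq E$ of degree $d$. The stability of $E$ says that $Q_d$ is empty for $d\ge g$. We call $M$ a \emph{subbundle} if $E/M$ is invertible. The subbundles form an open subset $Q_d^\circ\subseteq Q_d$.

By \cite[Propositions~2.2.7 and~2.2.8]{hl} and Riemann--Roch, at every point $M$ of $Q_d$ we have
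\begin{equation}\label{quot}
\begin{aligned}
\dim\Hom(M,E/M)&\ge\dim_M(Q_d)\\
&\ge\dim\Hom(M,E/M)-\dim\Ext^1(M,E/M)=g-2d.
\end{aligned}
\end{equation}
Moreover, $Q_d$ is a local complete intersection at $M$ if $\dim_M(Q_d)=g-2d$, and it is smooth of dimension $g-2d$ at $M$ if $\Ext^1(M,E/M)=0$.

\subsection{The scheme $\cF_E$}\label{s22}
Fix a Poincar\'e bundle on $\Pic^0(C)\times C$ and an effective divisor $D_0$ such that $H^1(C,E\otimes L(D_0))=0$ for all $[L]\in\Pic^0(C)$. The restriction maps
$$H^0(C,E\otimes L(D_0))\lra H^0(C,E\otimes L(D_0)|_{D_0})$$
form a morphism $\cF\to\cG$ of vector bundles on $\Pic^0(C)$. As in \cite[Section~2.1]{deb}, the scheme $\cF_E$ is the zero scheme of the induced map $\cO(-1)\to\cG$ on the bundle $\P(\cF)$ of lines in $\cF$.

A morphism $T\to\cF_E$ therefore consists of a morphism $T\to\Pic^0(C)$, a line bundle $\lambda$ on $T$, and a map $\lambda\otimes\cL^\vee\to E_T$ on $T\times C$ which is nonzero on every fiber $\{t\}\times C$. Here $\cL$ is the pullback of the Poincar\'e bundle, and the data are taken up to isomorphism. Every family of line bundles of degree $0$ can be written in a unique way as $\lambda\otimes\cL^\vee$, and a map from such a family to $E_T$ is nonzero on every fiber if and only if it is injective with $T$-flat cokernel. Hence
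$$\cF_E\isom Q_0.$$
Since $\chi(C,E\otimes L)=1$, all fibers of the proper map $\cF_E\to\Pic^0(C)$ are nonempty projective spaces. Thus $Q_0$ is nonempty and connected.

\subsection{Clifford's inequality}\label{s23}
For a line bundle $M$ of degree $d$ on $C$, put
$$N_M\coloneqq\det(E)\otimes M^{\otimes(-2)}.$$
It has degree $2g-1-2d$ and Euler characteristic $g-2d$. If $M$ is a subbundle of $E$, then $N_M\isom M^\vee\otimes(E/M)$.

\begin{lemm}\label{cliff}
Let $M$ be a line bundle on $C$ of degree $d\in\{0,\dots,g\}$.
\begin{itemize}
\item[{\rm(a)}] For general $D\in C^{(d)}$, we have $H^1(C,N_M(D))=0$.
\item[{\rm(b)}] If $d\ge2$, then $h^1(C,N_M(2p))\le d-2$ for all but finitely many $p\in C$.
\end{itemize}
\end{lemm}

\begin{proof}
The line bundle $B\coloneqq\omega_C\otimes N_M^\vee$ has degree $2d-1$, hence $h^0(C,B)\le d$. This is clear for $d=0$, it is Riemann--Roch for $d=g$, and otherwise it follows from Clifford's inequality $h^0(C,B)\le\frac12\deg(B)+1$. By Serre duality, $h^1(C,N_M(D))=h^0(C,B(-D))$ for every divisor $D$.

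No nonzero section of $B$ vanishes at $d$ general points, which gives (a). Item (b) is clear if $h^0(C,B)\le1$. Otherwise, the ratio of two independent sections of $B$ is a nonconstant rational function. Its differential is nonzero at a general point $p$, so $h^0(C,B(-2p))=h^0(C,B)-2\le d-2$.
\end{proof}

\section{Proof of Theorem~\ref{mth}}\label{s3}

We will use the rigidity lemma in the following form (\cite[\S4]{mum}). If $T$ and $X$ are irreducible varieties with $T$ complete, a morphism from $T\times X$ to a variety which is constant on one slice $T\times\{x\}$ is constant on each such slice. The empty set is given dimension $-1$.

\begin{prop}\label{key}
For $1\le d\le g$, we have $\dim(Q_d)\le g-1-d$.
\end{prop}

\begin{proof}
We use descending induction on $d$, starting from $Q_g=\varnothing$. Let $1\le d\le g-1$, and suppose that $Q_d$ contains an irreducible closed subvariety $Z$ of dimension $g-d$.

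The complement of $Q_d^\circ$ in $Q_d$ is the image of the morphism
$$\sigma\colon Q_{d+1}\times C\lra Q_d,\qquad (A,p)\longmapsto A(-p),$$
whose source has dimension at most $g-d-1$ by induction. A general $M\in Z$ is therefore a subbundle, and \eqref{quot} gives $h^0(C,N_M)\ge g-d$. By Riemann--Roch and semicontinuity,
\begin{equation}\label{h1}
h^1(C,N_M)\ge d\qquad\text{for all }M\in Z.
\end{equation}

We claim that \emph{there is a line bundle $A$ of degree $d+1$ such that, for infinitely many $p\in C$, some member of $Z$ is isomorphic to $A(-p)$.} This will finish the proof. Indeed, $N_{A(-p)}\isom N_A(2p)$, so \eqref{h1} gives $h^1(C,N_A(2p))\ge d$ for infinitely many $p$, whereas Lemma~\ref{cliff}(b) gives $h^1(C,N_A(2p))\le d-1$ for all but finitely many $p$.

\smallskip
\emph{First case: some member of $Z$ is not a subbundle.} The set
$$\Gamma\coloneqq\{(M,p)\in Z\times C\mid M\to E\text{ vanishes at }p\}$$
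is then nonempty. It is the zero locus of a section of a vector bundle of rank $2$ on $Z\times C$, so $\dim(\Gamma)\ge g-d-1$. The morphism $(A,p)\mapsto(A(-p),p)$ maps $\sigma^{-1}(Z)$ onto $\Gamma$, hence
$$\dim(\sigma^{-1}(Z))\ge g-d-1\ge\dim(Q_{d+1}\times C).$$
The nonempty closed subset $\sigma^{-1}(Z)$ thus contains an irreducible component of $Q_{d+1}\times C$. In particular, it contains $\{A\}\times C$ for some $A\in Q_{d+1}$, and this $A$ satisfies the claim.

\smallskip
\emph{Second case: all members of $Z$ are subbundles.} Sending $(M,p)$ to the line $M|_p\subseteq E|_p$ defines a morphism $Z\times C\to\P(E)$. For each $p\in C$, its restriction
$$f_p\colon Z\lra\P(E|_p)\isom\P^1$$
has finite fibers. Otherwise $f_p$ would be constant on an irreducible complete curve $T\subseteq Z$. By the rigidity lemma, every $f_q$ would be constant on $T$, and all points of $T$ would be the same subbundle. It follows that $Z$ is a curve and $d=g-1$.

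Fix $M_0\in Z$ and set $A\coloneqq E/M_0$, a line bundle of degree $g=d+1$. For any other $M\in Z$, the composition $M\to E\to A$ is nonzero, so it vanishes at exactly one point $p$. Then $M\isom A(-p)$ and $f_p(M)=f_p(M_0)$. Since each $f_p$ has finite fibers, infinitely many points $p$ occur as $M$ varies. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth}]
Let $\Sigma\subseteq Q_0$ be the closed set of subsheaves $L$ such that $\Ext^1(L,E/L)\ne0$. We first show that $\dim(\Sigma)\le g-2$.

Taking saturations, we can write every $L\in Q_0$ as $M(-D)$, where $0\le d\le g-1$ and $(M,D)\in Q_d^\circ\times C^{(d)}$. The surjection $E/L\to E/M$ has torsion kernel, so
$$\Ext^1(L,E/L)\isom H^1(C,L^\vee\otimes(E/M))\isom H^1(C,N_M(D)).$$
Hence $\Sigma$ is the union of the images, under the morphisms $(M,D)\mapsto M(-D)$, of the sets
$$\Sigma_d\coloneqq\{(M,D)\in Q_d^\circ\times C^{(d)}\mid H^1(C,N_M(D))\ne0\}.$$
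By Lemma~\ref{cliff}(a), every fiber of $\Sigma_d\to Q_d^\circ$ is a proper closed subset of $C^{(d)}$. So $\Sigma_0$ is empty, and for $d\ge1$, Proposition~\ref{key} gives
$$\dim(\Sigma_d)\le(g-1-d)+(d-1)=g-2.$$

We now apply the facts recalled in Section~\ref{s21}. Every irreducible component of $Q_0$ has dimension at least $g$, hence meets $Q_0\smallsetminus\Sigma$, which is smooth of dimension $g$. So $Q_0$ has pure dimension $g$, and it is therefore a local complete intersection. It is then Cohen--Macaulay and nonsingular in codimension $1$, hence normal by Serre's criterion. A connected normal scheme is irreducible, and $\cF_E\isom Q_0$ is connected by Section~\ref{s22}.
\end{proof}

We finish by recovering the estimates on which the proof in \cite{deb} rests. The case $r=1$ is due to Brivio and Verra, and the others to Debarre.

\begin{coro}\label{cor}
For every $r\ge1$, the locus
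$$B_r(E)\coloneqq\{[L]\in\Pic^0(C)\mid h^0(C,E\otimes L)\ge r+1\}$$
is empty or has codimension at least $r+1$ in $\Pic^0(C)$.
\end{coro}

\begin{proof}
The fibers of $\cF_E\to\Pic^0(C)$ over $B_r(E)$ have dimension at least $r$. Since $\cF_E$ is irreducible of dimension $g$, we have $B_r(E)\ne\Pic^0(C)$. The preimage of $B_r(E)$ is then a proper closed subset of $\cF_E$, so it has dimension at most $g-1$. Hence $B_r(E)$, if nonempty, has dimension at most $g-1-r$.
\end{proof}

\end{document}
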